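# THE FLAVOUR-SINGLET SPLITTING FUNCTIONS AT LARGE $N_f$: ALL ORDERS IN THE COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $C_F N_f^{\,n-1}\alpha_s^{\,n}$ terms of all four $\overline{\rm MS}$ singlet splitting functions are derived for every order $n$ and every even moment $N$. The individual functions were previously known to four loops, and only two combinations of them to all orders. With the known $C_A$ part of $P_{gg}$, the result completes $P_{qq}$, $P_{gq}$ and $P_{gg}$ at order $1/N_f$, and it gives the full matrix for an abelian gauge group. The $C_A$ part of $P_{qg}$ is not obtained. Five-loop coefficients are presented.

## 1 Singlet evolution at large $N_f$

The DIS '98 summary [1] quoted the $N_f^2C_A$ term of $P_{gg}$ as a first all-$x$ result at three loops. Since then the complete singlet matrix has been calculated at three loops [2] and, very recently, at four loops [3]. The four-loop $N_f^3$ terms [4] and low moments [5] had been obtained before.

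All-order information at large $N_f$ comes from critical exponents [6,7,8]. These determine the non-singlet function and the two eigenvalues of the singlet matrix at order $1/N_f$. The eigenvalues fix the $C_A$ part of $P_{gg}$. In the $C_F$ sector, however, they do not separate $P_{gq}$ from the diagonal entries, and they do not involve the corrections to $P_{qg}$ at all. Here we determine all four entries in that sector.

We use $a=\alpha_s/4\pi$, $\lambda=\frac23N_fa$, $\kappa=3C_F/N_f$ and $d=4-2\epsilon$. For $N_f\to\infty$ at fixed $\lambda$, the even moments $P(N)=\int_0^1dx\,x^{N-1}P(x)=-\gamma(N)$ take the form

$$
P=\begin{pmatrix}0&\lambda\varphi_0\\0&-\lambda-b\end{pmatrix}+\kappa\lambda\,W(\lambda)+C_A\text{ terms}+O(N_f^{-2}),\qquad \varphi_0=\frac{3(N^2+N+2)}{N(N+1)(N+2)} .\tag{1}
$$

The $C_A$ terms occur only in the second column. The function $b$ is the known $C_F$ term of the beta function [9], $d\lambda/d\ln\mu^2=\lambda(\lambda+b-\epsilon)$:

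$$
b=\kappa\lambda\int_0^\lambda\! d\epsilon\, f\,\frac{(1+\epsilon)(1-2\epsilon)(3-2\epsilon)}{(1-\epsilon)(2-\epsilon)},\qquad
f=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}.\tag{2}
$$

Our result is

$$
\boxed{\begin{aligned}
W_{gq}&=\tau'(\lambda),\qquad W_{qq}=\sigma_q(\lambda)-\varphi_0\tau'(\lambda),\qquad W_{gg}=\sigma_g(\lambda)+\varphi_0\tau'(\lambda),\\
W_{qg}&=\Big[\varphi_0(\sigma_q-\sigma_g)-\varphi_0^2\,\tau'\Big]_0^\lambda+\int_0^\lambda\frac{d\epsilon}{\epsilon}\,\big[\varphi_0(\sigma_q-\sigma_g)-\sigma_{qg}\big],
\end{aligned}}\tag{3}
$$

where the four functions of $\epsilon$ are

$$
\tau=\epsilon fM_{TT},\quad \sigma_q=f\,[\nu+(M\varphi)_T],\quad \sigma_g=f\,(M\psi)_T,\quad \sigma_{qg}=-f\,[u+2\,\varphi\!\cdot\! M\psi].\tag{4}
$$

The indices $T,L$ label gluon polarizations. We write $\bar\epsilon=1-\epsilon$, $\bar x=1-x$, etc., and $N_k=N+k-\epsilon$. With the Pochhammer symbol $(c)_n$ and the beta functions $e=B(N+1,1-\epsilon)$ and $\rho=2B(N-1,2-\epsilon)$,

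$$
M=\begin{pmatrix}\rho+\bar\epsilon e&\rho\\ \rho&\rho+e/2\end{pmatrix},\qquad
\nu=\frac{\bar\epsilon^2}{N_0N_1}-\frac{\bar\epsilon}{2-\epsilon}-\sum_{j=2}^N\frac{2}{j-\epsilon},\tag{5}
$$

$$
\varphi=\frac{(2-\epsilon)_{N-1}}{(4-2\epsilon)_{N-1}}\left(\frac{(N+1-2\epsilon)(N+2-2\epsilon)}{2N_0}-1,\ \ 2\epsilon\right),\tag{6}
$$

$$
\psi=\frac{(3-2\epsilon)(1+\epsilon)_{N-1}}{\bar\epsilon^2\,(N+2)!}\Big(-(1-2\epsilon\bar\epsilon)(N^2+N+2-2\epsilon),\ \ 4\epsilon\bar\epsilon\,(N+\epsilon)\Big).\tag{7}
$$

The product $\kappa\lambda f\nu$ at $\epsilon=\lambda$ is the non-singlet splitting function of ref. [6]. The remaining function $u$ involves two finite sums,

$$
H_n=\sum_{j=1}^n m_j,\qquad m_j=\frac{(1-\epsilon)_{j-1}}{j!},\qquad T_n=\sum_{j=1}^n\frac1{j(j-\epsilon)} .
$$

With $H=H_N$, $T=T_N$, $q=e\,(N_1/N-2/N_2)$ and ${\cal D}=N(N+1)N_0N_1N_2$, it reads

$$
u=-\frac{(1-2\epsilon)(3-2\epsilon)}{2\bar\epsilon}\,U,\qquad U=U_a+U_b+U_c+U_d,\tag{8}
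$$

$$
\begin{aligned}
U_a&=-\bar\epsilon^2\Big[2q+\frac{\bar\epsilon}{N_0N_1}+\frac{N_0}{N_1N_2}\Big],\\
U_b&=-4(H-1)\,q+\frac{2\bar\epsilon^2}{\cal D}\big[N^2+N+2-(3N+1)\epsilon\big],\\
U_c&=-4\epsilon\,\frac{N_0}{N}\,eH+2\bar\epsilon e\,\frac{(N+1)N_0+2\bar\epsilon^2}{NN_2}-\frac{2\epsilon\bar\epsilon}{\cal D}\big[N^3+4N^2+N+2-\epsilon(N-1)(3N+3-2\epsilon)\big],\\
U_d&=-4\epsilon\Big\{\Big[\frac1N-\frac{2}{\bar\epsilon(N+1)(N+2)}\Big](T-eH)+\frac{N-\bar\epsilon}{N^2}\,eH-2\,\frac{(N+1)eH+1/N_1}{(N+2)N_2}\Big\}.
\end{aligned}
$$

The functions $\sigma_q$ and $\sigma_g$ are the two combinations accessible in refs. [7,8]. The new ingredients are $\tau$, $\sigma_{qg}$ and their relation (3) to the off-diagonal entries. For $P_{gq}$ the Mellin inversion is immediate:

$$
P_{gq}(x)=2aC_F\,\frac{d}{d\lambda}\left\{\lambda f(\lambda)\,(1-x)^{-\lambda}\left[\frac{1+(1-x)^2}{x}-\lambda x\right]\right\}+O(N_f^{-2}).\tag{9}
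$$

The next three sections contain the derivation.

## 2 From bare graphs to splitting functions

Summing bubble chains inside $\overline{\rm MS}$ counterterms goes back to ref. [9], and was applied to non-singlet kernels in ref. [10]. The singlet case differs in that the operators mix already at $N_f=\infty$.

We set $C_A=0$, so that the graphs are those of an abelian theory and only the two gauge-invariant twist-two operators $O_q$ and $O_g$ are needed. A bubble chain divides the Euclidean gluon propagator by $1+\Pi$, where

$$
\Pi(k^2)=6\lambda_0\,\Gamma(\epsilon)B(2-\epsilon,2-\epsilon)\,(k^2)^{-\epsilon},\qquad \lambda_0=\tfrac23N_fa_0=(\mu^2{\rm e}^{\gamma_E})^{\epsilon}Z_a\lambda .
$$

At leading order $Z_a=z\equiv\epsilon/(\epsilon-\lambda)$. We call a quantity *finite* if it is a power series in both $\lambda$ and $\epsilon$.

At order $1/N_f$ every graph has one gluon loop momentum $k$, which flows through one or two chains. We divide its range at $k^2=m^2$, which preserves abelian gauge invariance. The part $k^2<m^2$ is an integral of leading-order Green functions over a bounded region, so it requires no new counterterm.

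For external momenta far below $m$, the part $k^2>m^2$ is treated by the large-mass expansion, as in heavy-flavour matching [11]. It maps the bare coupling and operators onto those of the theory without gluon loops, marked by a tilde:

$$
\tilde\lambda_0=\lambda_0(1-\zeta),\qquad O_i\to\sum_j(\delta_{ij}+K_{ij}-\zeta\,\delta_{ig}\delta_{jg})\,\tilde O_j .
$$

Here $\zeta$ is the correction to the gluon kinetic term. $K_{ij}$ is the matrix element of $O_i$ for an on-shell parton $j$, Taylor expanded in its momentum. Sections 3 and 4 show that, with all integrals running from $0$ to $\Pi_m=\Pi(m^2)$,

$$
\begin{aligned}
K_{qq}&=\kappa f\!\int\! d\Pi\Big[\frac{\nu}{1+\Pi}+\frac{(M\varphi)_T\,\Pi}{(1+\Pi)^2}\Big],&
K_{qg}&=\kappa f\!\int\! d\Pi\Big[\frac{u\,\Pi}{1+\Pi}+\frac{\varphi\!\cdot\! M\psi\;\Pi^2}{(1+\Pi)^2}\Big],\\
K_{gq}&=\kappa f\!\int\! d\Pi\,\frac{M_{TT}}{(1+\Pi)^2},&
K_{gg}&=\kappa f\!\int\! d\Pi\,\frac{(M\psi)_T\,\Pi}{(1+\Pi)^2}.
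\end{aligned}\tag{10}
$$

Each entry is a rational function of $\Pi_m$ plus a multiple of $\ln(1+\Pi_m)$. The multiples are $\kappa\sigma_q$ and $\kappa\sigma_{qg}$ in the first row, and $0$ and $\kappa\sigma_g$ in the second. Moreover $1+\Pi_m=zR$, where $R=1+O(\lambda)$ is finite.

Now pass to the basis $(O_q+\varphi_0O_g,\,O_g)$, indicated by a hat. This transformation is independent of $\epsilon$ and so preserves minimal subtraction. For any matrix $X$ it leaves $X_{gq}$ unchanged and gives

$$
\hat X_{qq}=X_{qq}+\varphi_0X_{gq},\quad \hat X_{gg}=X_{gg}-\varphi_0X_{gq},\quad
\hat X_{qg}=X_{qg}+\varphi_0(X_{gg}-X_{qq})-\varphi_0^2X_{gq}.\tag{11}
$$

The renormalized operators are $ZO$, with $dZ/d\ln\mu^2=PZ$. At leading order $\hat Z={\rm diag}(1,z)$. To order $1/N_f$ the renormalization-group equations are solved by

$$
\begin{aligned}
Z_a&=z(1+\delta),&\delta&=\epsilon\int_0^\lambda\frac{dv\;b(v)}{v(\epsilon-v)^2},\\
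\hat Z_{qq}&=1-\kappa\int_0^\lambda\frac{dv\,\hat W_{qq}(v)}{\epsilon-v},&
\hat Z_{qg}&=\varphi_0\delta-\kappa\epsilon\int_0^\lambda\frac{dv\,\hat W_{qg}(v)}{(\epsilon-v)^2},\\
\hat Z_{gq}&=-\frac{\kappa}{\epsilon-\lambda}\int_0^\lambda dv\,W_{gq}(v),&
\frac{\hat Z_{gg}}{Z_a}&=1-\kappa\int_0^\lambda\frac{dv\,\hat W_{gg}(v)}{\epsilon-v}.
\end{aligned}
$$

The relations between the renormalized couplings and operators of the two theories contain no poles. Hence the following five quantities are finite:

$$
\frac{\zeta-\delta}{z},\quad \hat Z_{qq}+\hat K_{qq},\quad \frac{\hat Z_{gg}}{Z_a}+\hat K_{gg},\quad
\frac{\hat Z_{qg}+\hat K_{qg}-\varphi_0\zeta}{z},\quad \hat Z_{gq}+zK_{gq}.\tag{12}
$$

In the last one, $zK_{gq}=\kappa fM_{TT}(z-1/R)$. Multiplying by $\epsilon-\lambda$ and setting $\epsilon=\lambda$ gives $\int_0^\lambda W_{gq}=\tau(\lambda)$, the first relation in Eq. (3).

For the other entries, write $A\simeq B$ if $\epsilon^j(\epsilon-\lambda)^k(A-B)$ is finite for some $j$ and $k$. Then $h(\epsilon)\ln z\simeq0$ implies $h=0$. Indeed, for every $n>k$ the coefficient of $\lambda^n$ in $(\epsilon-\lambda)^k\ln z$ is a non-zero multiple of $\epsilon^{k-n}$, so the order of the poles is unbounded. Expanding any power series $g(v)$ about $v=\epsilon$ gives

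$$
\int_0^\lambda\frac{dv\,g(v)}{\epsilon-v}\simeq g(\epsilon)\ln z,\qquad \int_0^\lambda\frac{dv\,g(v)}{(\epsilon-v)^2}\simeq-g'(\epsilon)\ln z .
$$

In addition $\ln(1+\Pi_m)\simeq\ln z$, the rational parts of Eq. (10) are $\simeq0$, and $\zeta\simeq\delta$. The cancellation of $\ln z$ in Eq. (12) therefore requires

$$
\hat W_{qq}=\sigma_q,\qquad \hat W_{gg}=\sigma_g,\qquad \epsilon\,\hat W_{qg}'(\epsilon)=\varphi_0(\sigma_q-\sigma_g)-\sigma_{qg}.
$$

Inverting Eq. (11) yields the rest of Eq. (3). The integration constant is fixed by $W_{qg}(0)=0$, since the one-loop $P_{qg}$ has no $C_F$ term.

## 3 Graphs with two bubble chains

In these graphs two chains join an operator vertex to the forward scattering amplitude of a virtual gluon on the target parton. They can thus be expressed through structure functions, as is done for the photon density in ref. [12].

Let $p$ be the parton momentum and $\Delta$ the vector contracted with the operator, with $p^2=\Delta^2=0$ and $\Delta\cdot p=1$ in the Euclidean metric. For a loop momentum $l$ put $x=\Delta\cdot l$, $y=2p\cdot l/l^2$ and $r=l_\perp^2/l^2=1-xy$. The angular average of $x^ny^{n'}$ is $\delta_{nn'}\,n!/(2-\epsilon)_n$. After removing the radial measure $dl^2\,(l^2)^{1-\epsilon}/\Gamma(1-\epsilon)$ from $d^dl/\pi^{d/2}$, this gives the rule

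$$
x^n\,r^j\,F(y)\ \longrightarrow\ B(n+1,\,j+1-\epsilon)\;[y^n]F(y),\tag{13}
$$

where $[y^n]$ extracts a Taylor coefficient.

Take $l=k$, and let $F_T(n)$ and $F_L(n)$ be the moments of the target's $2F_1$ and $F_L/x$. Its forward amplitude is proportional to

$$
\sum_n y^n\Big[\frac{F_T(n)}2\Big(\delta^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)+\frac{2\,[F_T(n)+F_L(n)]}{y^2k^2}\,\Big(p-\frac y2k\Big)^{\!\mu}\Big(p-\frac y2k\Big)^{\!\nu}\Big].
$$

The vertex of $O_g$ is $x^N{\cal T}^{\mu\nu}$, with

$$
{\cal T}^{\mu\nu}=\delta^{\mu\nu}-\frac{k^\mu\Delta^\nu+\Delta^\mu k^\nu}{x}+\frac{k^2\Delta^\mu\Delta^\nu}{x^2}.
$$

This tensor annihilates $k$, has trace $2\bar\epsilon$, and satisfies $p\,{\cal T}p=k^2r/x^2$. By Eq. (13), contracting the amplitude with $x^N{\cal T}$ gives $\bar\epsilon eF_T+\rho(F_T+F_L)=(MF)_T$. Contracting it with $x^N\delta^{\mu\nu}$ gives $e(\bar\epsilon F_T-F_L/2)$, so $x^N({\cal T}-\delta)$ gives $(MF)_L$.

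A quark target has $F=(1,0)$. Its one-loop graph fixes the common measure,

$$
\frac{2a_0C_F}{\Gamma(1-\epsilon)}\frac{dk^2}{(k^2)^{1+\epsilon}}=\kappa f\,|d\Pi| .\tag{14}
$$

For a gluon target we need the unfactorized one-loop structure functions in $d$ dimensions [13]. Averaged over $d-2$ polarizations, and with $p_\epsilon=1-2x\bar x/\bar\epsilon$, they are

$$
\Big(2F_1,\frac{F_L}x\Big)=\frac{3\lambda_0}{\Gamma(2-\epsilon)}\Big(\frac{x}{\bar xk^2}\Big)^{\epsilon}\int_0^1\frac{dv}{(v\bar v)^{\epsilon}}\ \Big(p_\epsilon\Big[\frac{\bar\epsilon}{2v\bar v}-1\Big],\ 4x\bar x\Big).
$$

Their moments are beta functions, and equal $\Pi\psi$ with $\psi$ as in Eq. (7).

The operator $O_q$ couples to the two chains through a quark loop. Transversality restricts this vertex to the form $x^N\Pi\,[\varphi_T{\cal T}+\varphi_L({\cal T}-\delta)]$. The coefficients $\Pi\varphi_{T,L}$ are the moments of the standard light-cone quark densities of a transverse and a longitudinal virtual gluon,

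$$
\frac{3\lambda_0}{\Gamma(1-\epsilon)}\int_0^\infty\frac{dl_\perp^2}{(l_\perp^2)^{\epsilon}}\,\frac{\big(l_\perp^2p_\epsilon,\ 4x^2\bar x^2k^2\big)}{(l_\perp^2+x\bar xk^2)^2}
=\frac{3\lambda_0\Gamma(\epsilon)}{(x\bar xk^2)^{\epsilon}}\,\big(\bar\epsilon p_\epsilon,\ 4\epsilon x\bar x\big).
$$

This gives Eq. (6). Combining the two operators with the two targets produces the four terms with $(1+\Pi)^{-2}$ in Eq. (10).

## 4 Graphs with one bubble chain

For a quark target these are the non-singlet graphs, which are proportional to $\int d\Pi/(1+\Pi)$. The argument of Section 2 identifies their coefficient with the known function $\kappa f\nu$ [6].

For a gluon target they are the two-loop graphs of $O_q$, with the internal gluon line divided by $1+\Pi$. Dimensional analysis gives the form shown in Eq. (10). To find $u$, divide that line by $\Pi^2$ instead. It then has the power $1-2\epsilon$, and the graphs sum to the scale-free integral $\kappa f\epsilon u\int dk^2/k^2$.

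Each Taylor coefficient in $p$ is now a logarithmic vacuum integral whose subintegrals are regular at generic $\epsilon$. The coefficient of its logarithm does not depend on which line momentum is held fixed; this is the glue-and-cut property [14]. We fix a quark momentum adjacent to the operator, $l^2=1$.

We use the Feynman gauge and external polarizations $i$ orthogonal to $p$ and $\Delta$. Graphs vanish if an external gluon, or both ends of the internal one, attach to the operator. Define

$$
\{X_i\}=-\frac1{8\bar\epsilon}\,{\rm Tr}\big[\not{l}\not{\Delta}\not{l}\;X_i\,(\not{l}-\not{p})\,\gamma_i\big],\qquad \{\gamma_i\}=x+(1-2x/\bar\epsilon)\,r .
$$

The one-loop integrand is $3\lambda_0\,x^{N-1}\{\gamma_i\}/(1-y)$, which Eq. (13) turns into $3\lambda_0q$.

The inner loop requires one Feynman parameter $w$. Let $\langle\cdots\rangle$ be the normalized average with weight $w^{-\epsilon}\bar w^{\epsilon}$, so that $\langle w^{j}\rangle=m_{j+1}$. In units of $G=a_0C_F\Gamma(-\epsilon)\Gamma(1-\epsilon)\Gamma(1+\epsilon)/\Gamma(1-2\epsilon)$,

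$$
a_0C_F\!\int\!\frac{d^ds}{\pi^{d/2}}\frac{F(s)}{(s^2)^j\,[(s-Q)^2]^{1-2\epsilon}}=(Q^2)^\epsilon\times
\begin{cases}\langle F(wQ)\rangle,&j=1,\\[1mm]
\Big\langle-\dfrac{\epsilon F(wQ)}{wQ^2}+\dfrac{\bar w}4(\partial^2F)(wQ)\Big\rangle,&j=2.\end{cases}\tag{15}
$$

This holds for polynomials with $(\partial^2)^jF=0$, which covers all cases below. Let $3\lambda_0GU$ be the sum of the graphs after applying Eq. (13). Then

$$
\kappa f\epsilon u=\frac{3\lambda_0\,G\,U}{\Gamma(1-\epsilon)\,\Pi(1)^2},
$$

and Eq. (14) reduces this to the prefactor in Eq. (8). There are four classes of graphs.

**(a) Self-energies.** By Eq. (15), a quark propagator of momentum $Q$ is multiplied by $-\bar\epsilon^2(Q^2)^\epsilon$. The two lines adjacent to the operator give $-2\bar\epsilon^2q$. The third line gives the integrand $-\bar\epsilon^2x^{N-1}\{\gamma_i\}(1-y)^{\epsilon-1}$. The sum is $U_a$.

**(b) Corrections to the operator vertex.** These are the ladder graph and the two graphs with a gluon from the operator to an adjacent line. They replace $\not{\Delta}$ by

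$$
\frac{2\bar\epsilon\,m_N}{N+1}\big[(1-N\epsilon)\not{\Delta}+2\epsilon N_0\,x\not{l}\big]-4\Big\langle\frac{w-w^N}{1-w}\Big\rangle\not{\Delta}.
$$

The last average equals $H-1$. The structure $\not{\Delta}$ gives $q$. The structure $x\not{l}$ replaces $\{\gamma_i\}$ by $x(1-y/2-r/\bar\epsilon)$ and gives $eN_0/(2N_2)$. Using $e\,m_N=1/(N_0N_1)$, one obtains $U_b$.

**(c) Corrections to an external vertex.** Combine the two inner quark propagators with a parameter $\alpha$, and set $Q=l-\alpha p$ and $D=Q^2=1-\alpha y$. Equation (15) replaces $\gamma_i$ by

$$
\int_0^1\!d\alpha\,D^{\epsilon-1}\Big[\bar\epsilon^2(D\gamma_i+2\epsilon\,l_i\not{Q})+2\epsilon(\alpha+\epsilon\bar\alpha)\not{l}\gamma_i\not{p}-2\epsilon(\bar\alpha+\epsilon\alpha)\not{p}\gamma_i\not{l}\Big].
$$

The additional traces are

$$
\{l_i\not{Q}\}=\frac{r}{2\bar\epsilon}\big[\bar\alpha r-x(D+1-y)\big],\qquad
\{\not{l}\gamma_i\not{p}\}=\frac r{\bar\epsilon}-1,\qquad \{\not{p}\gamma_i\not{l}\}=r(1-y).
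$$

From $[y^n]D^{\epsilon-1}=(n+1)m_{n+1}\alpha^n$ and $(j+1)m_{j+1}=(j-\epsilon)m_j$ one finds

$$
[y^n]\int_0^1\!d\alpha\,\frac{\big(D^{\epsilon-1},\ \bar\alpha D^{\epsilon-1},\ D^\epsilon\big)}{1-y}=\Big(H_{n+1},\ \frac{1-m_{n+2}}{1+\epsilon},\ \frac{1+\epsilon\,m_{n+1}}{1+\epsilon}\Big).
$$

Insert these in Eq. (13) and multiply by two for the mirror graph. The denominators $1+\epsilon$ cancel, and the result is $U_c$.

**(d) Gluon from the operator to the opposite line.** Let $l'$ be the second quark momentum at the operator, $x'=\Delta\cdot l'$, and $h_n=\sum_{j=0}^nx^jx'^{\,n-j}$. The numerator of this graph is $(2/\bar\epsilon)\,l_\perp\!\cdot l'_\perp\,(\bar\epsilon-x-x'+2xx')\,h_{N-2}$. Integrating over $l'$ as in (c) gives

$$
U_d=-\frac{2\epsilon}{\bar\epsilon}\,J\big[(\bar\epsilon-x-x'+2xx')h_{N-2}\big],
$$

where $J[F]$ is Eq. (13) applied to $\int d\alpha\,\langle F(x,\,wx+\bar w\alpha)\rangle\,rD^{\epsilon-1}/(1-y)$. In particular,

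$$
X_n\equiv J[x^n]=B(n+1,2-\epsilon)\,H_{n+1}.
$$

We also need $\Omega_n=J[h_n]$. Combine $l^2$ and $(l-p)^2$ with a parameter $\beta$, and combine the result with $(l-\alpha p)^2$. For $0<\epsilon<1$ this represents $J$ by a symmetric density on the unit square. For $x<x'$ the density is proportional to

$$
(x'-x)^\epsilon\int_0^x\!d\beta\int_{x'}^1\!d\alpha\,\frac{(\alpha-\beta)^{\epsilon-2}}{(x-\beta)^\epsilon(\alpha-x')^\epsilon}
=\frac1{\bar\epsilon}\int_0^{\theta}dt\,t^{-\epsilon}(1-t)^{\epsilon-1},\qquad \theta=\frac{x\bar x'}{x'\bar x}.
$$

It depends only on $\theta$, and is therefore annihilated by $x\bar x\,\partial_x+x'\bar x'\partial_{x'}$. Integration by parts against $h_{n-1}$ has no boundary terms and gives

$$
(n+2)\,\Omega_n-(n+1)\,\Omega_{n-1}=2X_n,\qquad \Omega_0=X_0 .
$$

Both sides are rational in $\epsilon$, so the restriction on $\epsilon$ can be dropped. Summation by parts, with $m_jB(j,1-\epsilon)=1/[j(j-\epsilon)]$, solves the recursion:

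$$
\frac{n+2}2\,\Omega_n=\sum_{j=0}^nX_j=T_{n+1}-B(n+2,1-\epsilon)\,H_{n+1}.
$$

Finally, $(x+x')h_n=2h_{n+1}-x^{n+1}-x'^{\,n+1}$ and $xx'h_n=h_{n+2}-x^{n+2}-x'^{\,n+2}$. Hence

$$
U_d=-\frac{2\epsilon}{\bar\epsilon}\big[\bar\epsilon\,\Omega_{N-2}-2\Omega_{N-1}+2\Omega_N+2X_{N-1}-4X_N\big],
$$

which is the expression in Section 1. This completes the derivation of Eq. (3).

## 5 Checks and five-loop coefficients

Neither the momentum sum rule nor any singlet splitting function beyond one loop was used above, so both provide tests. At $N=2$ one has $\varphi_0=1$, $\sigma_q=0$ and

$$
U=-\frac{(1+\epsilon)(8-\epsilon-4\epsilon^2)}{3(1-\epsilon)(3-\epsilon)},\qquad
\sigma_{qg}+\sigma_g=-\epsilon f\,\frac{(1+\epsilon)(1-2\epsilon)(3-2\epsilon)}{(1-\epsilon)(2-\epsilon)} .
$$

By Eq. (2), both columns of $P$ then sum to zero at every order in $\lambda$.

For all $N$, $\sigma_q$ reproduces the critical exponent in Eq. (3.16) of ref. [7], and the four-loop term of Eq. (9) reproduces Eq. (3.13) of ref. [4]. For the other entries, Eq. (3) gives the following coefficients of $C_FN_f^3a^4$, where ps denotes the pure-singlet part of $\gamma_{qq}$:

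$$
\begin{aligned}
\gamma_{\rm ps}(2)&=-\tfrac{1712}{729}+\tfrac{128}{27}\zeta_3,&\gamma_{qg}(2)&=-\tfrac{8744}{2187}+\tfrac{128}{27}\zeta_3,\\
\gamma_{gg}(4)&=0.0732798-\tfrac{484}{675}\zeta_3,&\gamma_{qg}(4)&=-0.8560106+\tfrac{6644}{3375}\zeta_3,\\
&&\gamma_{qg}(6)&=-0.4906177+\tfrac{15268}{9261}\zeta_3 .
\end{aligned}
$$

All five match the diagram calculation of ref. [5].

The terms from five loops onwards are new. For example, with $D_1=1/(N+1)$, $p_{gq}=2/[N(N-1)]+D_1$ and harmonic sums of argument $N$,

$$
\begin{aligned}
\gamma_{gq}^{\text{5-loop}}\Big|_{N_f^4}=-\frac{160}{81}\,C_F\Big\{&\,p_{gq}\,(S_{1,1,1,1}+2\zeta_3S_1+3\zeta_4)+\big(D_1^2-\tfrac83p_{gq}\big)(S_{1,1,1}+2\zeta_3)\\
&+\big(D_1^3-\tfrac83D_1^2+\tfrac43p_{gq}\big)S_{1,1}+\big(D_1^4-\tfrac83D_1^3+\tfrac43D_1^2\big)(S_1+D_1)\Big\}.
\end{aligned}
$$

Table 1 lists the two lowest moments of all four entries.

| | $N=2$ | $N=4$ |
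|---|---|---|
| $\gamma_{\rm ps}$ | $-\frac{37436}{19683}-\frac{3136}{729}\zeta_3+\frac{512}{81}\zeta_4$ | $0.13766$ |
| $\gamma_{gq}$ | $\frac{42940}{19683}+\frac{4160}{729}\zeta_3-\frac{640}{81}\zeta_4$ | $-0.29158$ |
| $\gamma_{qg}$ | $-\frac{39125}{13122}-\frac{3032}{729}\zeta_3+\frac{512}{81}\zeta_4$ | $-0.79073$ |
| $\gamma_{gg}$ | $\frac{39125}{13122}+\frac{3032}{729}\zeta_3-\frac{512}{81}\zeta_4$ | $0.76663$ |

Table 1: The coefficients of $C_FN_f^4\,a^5$ in the singlet anomalous dimensions.

The closed forms also determine the large-order behaviour at fixed $N$. The singularity of $W_{gq}$ nearest to the origin is the pole of $f$ at $\lambda=5/2$. At $\epsilon=1$, however, the simple zero of $f$ does not cancel the double pole of $\psi_T$, so $\sigma_g$ has a simple pole. The integral in Eq. (3) is at most logarithmic there. The series for $W_{gg}$ and $W_{qg}$ therefore have radius of convergence exactly one in $\lambda$, which corresponds to $\alpha_s=6\pi/N_f$.

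The only part of the QCD matrix still undetermined beyond four loops at order $1/N_f$ is the $C_A$ term of $P_{qg}$. Its graphs contain chains with different momenta and are not covered by the present calculation.
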